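\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[numbers]{natbib}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{teor}[lemma]{\bf Theorem}
\newtheorem{cor}[lemma]{\bf Corollary}
\newtheorem{problem}[lemma]{\bf Problem}

\title[]{An elementary approach to profinite groups with the Magnus Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parskip}{2mm}

\begin{abstract}
In a group with the Magnus Property (MP), the normal closure of an element determines that element up to conjugation and inversion. Marion and Zalesskii proved that profinite MP groups are prosolvable, that their quotients and inverse limits are MP, and that the finitely generated ones are finite. We give short, self-contained proofs of all four theorems. The statement on quotients comes from a single application of Zorn's lemma, and prosolvability follows at once. The proof of finiteness needs neither the classification of finite primitive MP groups nor the theorem of Jaikin-Zapirain and Nikolov on conjugacy classes. We deduce that the order of a finite $d$-generated MP group is bounded in terms of $d$, which answers a question of Marion and Zalesskii.
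\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group and let $x,t\in G$. We write $x^t=t^{-1}xt$, and we use $x^G$ for the conjugacy class of $x$ and $C_G(x)$ for its centralizer. The normal closure $\langle x\rangle^G$ is the smallest closed normal subgroup containing $x$, and $G'$ is the closure of the derived subgroup. Quotients are taken by closed normal subgroups, and generation is topological.

We call $G$ an \textit{MP group}, or say that it has the \textit{Magnus Property}, if $\langle x\rangle^G=\langle y\rangle^G$ implies $y\in x^G\cup (x^{-1})^G$. If the same equality always implies $y\in x^G$, then $G$ has the \textit{Strong Magnus Property} (SMP). For abstract groups one makes the same definitions with abstract normal closures. For profinite groups it is necessary to use closed ones, as the proofs in \cite{MZ} do: the group $\mathbb{Z}_5$ of $5$-adic integers is MP as an abstract group, while its quotient of order $5$ is not.

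The property is named after Magnus, who established it for free groups in \cite{Magnus30}. Klopsch, Mendon\c{c}a and Petschick showed in \cite[Proposition 2.4]{KMP} that it passes to a quotient when certain families of normal closures satisfy the minimal condition, as they do in a finite group. Garonzi and Marion deduced in \cite{GM} that finite MP groups are solvable, and went on to classify the primitive ones. The profinite theory is due to Marion and Zalesskii \cite{MZ}. The four theorems below are theirs, and our purpose is to simplify the proofs.

\begin{teor}\label{t:pros}
If $G$ is a profinite MP group, then $G$ is prosolvable.
\end{teor}

\begin{teor}\label{t:quo}
If $G$ is a profinite (S)MP group and $N$ is a closed normal subgroup of $G$, then $G/N$ is (S)MP.
\end{teor}

In \cite{MZ}, Theorem \ref{t:pros} comes first. Theorem \ref{t:quo} is derived from it by lifting generators of cyclic modules, with the help of the Artin--Wedderburn theorem, Nakayama's lemma and a limit argument. We reverse the order and use no modules. The idea of choosing a lift with minimal normal closure is taken from \cite[Proposition 2.4]{KMP}. What we add is that the minimal condition assumed there can be dropped: one minimal subgroup is enough, and compactness supplies it. Theorem \ref{t:pros} then reduces to the finite case. The two corollaries of Theorem \ref{t:quo} in \cite{MZ}, on the prime divisors of $|G|$ and on the second derived subgroup, follow from it and \cite{GM} exactly as they do there. We shall not need them.

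Theorem \ref{t:quo} also gives the next result directly. The transition maps are not required to be surjective.

\begin{teor}\label{t:lim}
If $G$ is an inverse limit of profinite (S)MP groups, then $G$ is (S)MP.
\end{teor}

The last theorem is the one whose original proof depends most on other work.

\begin{teor}\label{t:fin}
If a profinite MP group is finitely generated, then it is finite.
\end{teor}

The proof in \cite{MZ} has three external ingredients. The first is the bound on the prime divisors of the order of a finite MP group, which is obtained in \cite{GM} from the classification of solvable primitive groups of rank at most $3$ and from computer calculations. The second is Zalesskii's theorem \cite{Z} on the existence of just infinite quotients. The third is the theorem of Jaikin-Zapirain and Nikolov \cite{JN} that a profinite group with countably many conjugacy classes is finite. We keep from \cite{MZ} the plan of passing to a just infinite quotient, but we use none of these three results. Instead we observe that all nontrivial elements of such a quotient have finite centralizers, and we obtain a contradiction from one element of order $2$ or $3$.

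One of our lemmas is quantitative, and this leads to a positive answer to the second problem posed in \cite{MZ}.

\begin{cor}\label{c:bound}
For each positive integer $d$ there are, up to isomorphism, only finitely many finite $d$-generated MP groups.
\end{cor}

Since the Magnus Property does not pass to subgroups, these results do not settle the first problem posed in \cite{MZ}.

\begin{problem}[Marion and Zalesskii]
Must a profinite MP group be locally finite?
\end{problem}

Section \ref{s:two} contains the proofs of Theorems \ref{t:pros} and \ref{t:quo}, and Section \ref{s:three} that of Theorem \ref{t:lim}. Section \ref{s:four} deals with Theorem \ref{t:fin} and Corollary \ref{c:bound}. Only textbook facts about finite groups and compact spaces are assumed.

\section{The proofs of Theorems \ref{t:pros} and \ref{t:quo}}\label{s:two}

We begin with quotients.

\noindent \textit{Proof of Theorem \ref{t:quo}.}
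Suppose that $xN$ and $yN$ have the same normal closure in $G/N$. For every closed normal subgroup $K$ of $G$, the subgroup $KN/N$ is closed and normal in $G/N$, so it contains $xN$ if and only if it contains $yN$. Thus the closed normal subgroups of $G$ that meet the coset $xN$ are precisely those that meet $yN$. Call this family $\mathcal{K}$.

We have $G\in\mathcal{K}$. As $xN$ is compact, the intersection of a chain in $\mathcal{K}$ again lies in $\mathcal{K}$. By Zorn's lemma, $\mathcal{K}$ has a minimal member $K$. Choose $u\in K\cap xN$ and $v\in K\cap yN$. Both $\langle u\rangle^G$ and $\langle v\rangle^G$ belong to $\mathcal{K}$ and are contained in $K$, so
$$\langle u\rangle^G=K=\langle v\rangle^G.$$
Hence $v$ is conjugate to $u$ or $u^{-1}$, and to $u$ if $G$ is SMP. The same then holds for $yN=vN$ and $xN=uN$ in $G/N$. $\square$

Prosolvability now follows by the argument of \cite[Proposition 1.1]{GM}, which we include.

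\noindent \textit{Proof of Theorem \ref{t:pros}.}
Let $V$ be a minimal normal subgroup of a finite quotient $Q$ of $G$. All nontrivial elements of $V$ have normal closure $V$ in $Q$, and $Q$ is MP by Theorem \ref{t:quo}, so they all have the same order. By Cauchy's theorem, $|V|$ is a prime power. Thus every chief factor of every finite quotient of $G$ has prime power order, and these quotients are solvable. $\square$

\section{The proof of Theorem \ref{t:lim}}\label{s:three}

Inverse limits are handled by Theorem \ref{t:quo} and the usual compactness arguments.

\noindent \textit{Proof of Theorem \ref{t:lim}.}
Write $G=\varprojlim G_i$. Fix an index $i$ and a finite quotient $F$ of $G_i$, and let $U$ be the kernel of $G\rightarrow G_i\rightarrow F$. Choose $j\succcurlyeq i$ so that the image $Q$ of $G_j$ in $F$ is as small as possible. Then $G_k$ has image $Q$ for every $k\succcurlyeq j$. The preimages in these $G_k$ of a given element of $Q$ form an inverse system of nonempty compact Hausdorff spaces, which has nonempty limit. So $G$ also has image $Q$. Therefore $G/U\cong Q$ is a quotient of $G_j$, and is (S)MP by Theorem \ref{t:quo}.

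Now let $\langle x\rangle^G=\langle y\rangle^G$. Put $X=x^G\cup(x^{-1})^G$ in the MP case and $X=x^G$ in the SMP case. Then $y\in XU$ for every $U$ as above. These subgroups $U$ form a base of neighbourhoods of $1$, and $X$ is closed, so $y\in X$. $\square$

\section{The proofs of Theorem \ref{t:fin} and its corollary}\label{s:four}

A nontrivial prosolvable group has a quotient of prime order. Applying this to $H/K$, we see that for a closed normal subgroup $K$ of a prosolvable group $H$,
\begin{equation}\label{e:derived}
KH'=H \quad\textrm{implies}\quad K=H.
\end{equation}
By Theorem \ref{t:pros}, we may take for $H$ any closed subgroup of a profinite MP group.

We need two lemmas. The count with Euler's function $\varphi$ in the first one is used for metacyclic groups in \cite[Section 3]{GM}.

\begin{lemma}\label{l:index}
Let $G$ be a $d$-generated profinite MP group and let $N$ be an open normal subgroup of index $n$. Then $N'$ is open, and $|G:N'|$ is bounded in terms of $d$ and $n$.
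\end{lemma}

\begin{proof}
It suffices to bound the order of an arbitrary finite quotient $Q$ of $G/N'$. The image $A$ of $N$ in $Q$ is abelian of index at most $n$. So each $a\in A$ has at most $n$ conjugates in $Q$, and $A$ is generated by at most $dn$ elements by Schreier's lemma. If $a\in A$ has order $m$, then the $\varphi(m)$ generators of $\langle a\rangle$ have the same normal closure. Since $Q$ is MP by Theorem \ref{t:quo}, they lie in $a^Q\cup(a^{-1})^Q$, whence $\varphi(m)\leq 2n$. Thus $|Q|\leq ne^{dn}$, where $e$ is the largest integer with $\varphi(e)\leq 2n$.
\end{proof}

Part (i) of the second lemma is a variant of the lifting of normal generators in \cite[Section 2]{MZ}. Part (ii) is a standard count. Part (iii) is the classical calculation for splitting automorphisms of order $2$ or $3$; see \cite{SAE} for stronger results of this kind in compact groups.

\begin{lemma}\label{l:coset}
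Let $G$ be a profinite MP group, let $x\in G$ and put $N=\langle x\rangle^G$.
\begin{enumerate}[(i)]
\item We have $xN'\subseteq x^G\cup(x^{-1})^G$.
\item If $N'$ is open in $G$, then $C_G(x)$ is finite.
\item If $x$ has order $2$ or $3$, then $a^t$ commutes with $a$ for all $a\in N'$ and $t\in xN'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y\in xN'$ and put $K=\langle y\rangle^G\leq N$. The closed normal subgroup $KN'$ of $G$ contains $x$, so $KN'=N$. By \eqref{e:derived} we have $K=N$, and the Magnus Property applies.

(ii) Let $\overline{G}$ be any finite quotient of $G$. By (i), the class of $\overline{x}$ has at least $|\overline{N'}|/2$ elements, so $|C_{\overline{G}}(\overline{x})|\leq 2|G:N'|$. This bounds the image of $C_G(x)$ in every finite quotient, and hence $|C_G(x)|\leq 2|G:N'|$.

(iii) By (i), the elements $t$, $ta$ and $ta^{-1}$ have the same order as $x$. If this order is $2$, then $1=(ta)^2=a^ta$, so $a^t=a^{-1}$. If it is $3$, then
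$$1=(ta)^3=a^{t^2}a^ta \qquad\textrm{and}\qquad 1=(ta^{-1})^{-3}=aa^ta^{t^2},$$
so $a^ta$ and $aa^t$ are both equal to the inverse of $a^{t^2}$.
\end{proof}

\noindent \textit{Proof of Theorem \ref{t:fin}.}
Assume that $G$ is an infinite finitely generated profinite MP group. Consider a nonempty chain of closed normal subgroups $K_i$ of infinite index, and let $H$ be the closure of their union. If $H$ were open, then $H'$ would be open by Lemma \ref{l:index}. Some $K_i$ would then meet each of the finitely many cosets of $H'$ in $H$, and \eqref{e:derived} would give $K_i=H$, which is impossible. So $H$ has infinite index, and by Zorn's lemma there is a closed normal subgroup which is maximal among those of infinite index. By Theorem \ref{t:quo} we may factor it out. We may therefore assume that $G$ is just infinite, that is, every nontrivial closed normal subgroup of $G$ is open.

By Lemmas \ref{l:index} and \ref{l:coset}(ii), every nontrivial element of $G$ now has finite centralizer, and in particular finite order. Being prosolvable, $G$ has a quotient of prime order $p$. This quotient is MP, so it has at most two generators, and $p\in\{2,3\}$. A preimage of a generator has finite order divisible by $p$, so $G$ contains an element $x$ of order $p$.

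Put $N=\langle x\rangle^G$. By Lemma \ref{l:index}, $N'$ is open and thus infinite. Choose $1\neq a\in N'$. By Lemma \ref{l:coset}(iii), the map $t\mapsto a^t$ sends $xN'$ into $C_G(a)$. Each of its fibres lies in a coset of $C_G(a)$. Hence $|N'|\leq |C_G(a)|^2<\infty$, a contradiction. $\square$

\noindent \textit{Proof of Corollary \ref{c:bound}.}
Let $T_n$ be the set of isomorphism classes of finite $d$-generated MP groups of derived length exactly $n$. By Theorem \ref{t:pros}, every finite $d$-generated MP group occurs in some $T_n$. Applying Lemma \ref{l:index} to the successive terms of the derived series shows that each $T_n$ is finite. By Theorem \ref{t:quo}, factoring out the last nontrivial term of the derived series defines a map $T_{n+1}\rightarrow T_n$.

If the corollary is false, then infinitely many, and hence all, of the finite sets $T_n$ are nonempty. Their inverse limit is then nonempty, so there are groups $G_n\in T_n$ with epimorphisms $G_{n+1}\rightarrow G_n$. The group $G=\varprojlim G_n$ is infinite, and it is MP by Theorem \ref{t:lim}. It is also $d$-generated, since the generating $d$-tuples of the groups $G_n$ form an inverse system of nonempty finite sets. This contradicts Theorem \ref{t:fin}. $\square$

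\end{document}
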